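\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{eg}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\qn}{Q^{\max}}
\newcommand{\cb}{\partial_C X}

\begin{document}
\title{Curvature bounds and the Cauchy boundary of weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact Riemannian $n$-manifold with boundary and Ricci curvature at least $K$ is a limit of locally finite weighted graphs which satisfy the Bakry--\'Emery condition $\CD(K,N)$, with $N$ depending only on $n$. No convexity is required. The Cauchy boundary of each graph is the boundary of the manifold, and the spectra of the two extreme Markovian extensions converge to the Dirichlet and Neumann spectra. It follows that every non-compact manifold with Ricci curvature at least $K$, complete or not, is a limit of such graphs. We also show that the gradient estimate and the Lichnerowicz bound can fail on a positively curved graph whose Markovian extension is unique.
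\end{abstract}
\maketitle

\section{Introduction}

Completeness enters the analysis of the Laplacian on a Riemannian manifold in two ways. It makes the self-adjoint extension unique \cite{Ga,Str}. It also turns a pointwise lower bound on the Ricci curvature into global statements, such as the gradient estimate for the heat flow, the Bonnet--Myers theorem and the Lichnerowicz bound for the spectral gap. On an incomplete manifold, uniqueness of Markovian extensions survives if the Cauchy boundary is polar \cite{Ma,GM}. The global consequences of curvature are lost in general, since a Ricci bound passes to every open subset.

For weighted graphs, the first half of this picture is due to Huang, Keller, Masamune and Wojciechowski \cite{HKMW}. Using the intrinsic metrics of \cite{FLW}, they showed that a complete locally finite graph has an essentially self-adjoint Laplacian, and that a Cauchy boundary of finite capacity is polar exactly when the Markovian extension is unique. The second half is based on the condition $\CD(K,N)$ of Bakry and \'Emery \cite{BE}, brought to graphs in \cite{Sch,LY}. For unbounded Laplacians, gradient estimates and diameter bounds were proved in \cite{HL,LMP,KM}, always under completeness or under further conditions on the weights.

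It is not clear that such hypotheses are needed, and Hua and M\"unch raised this question for the results of \cite{HL}, see \cite{HM}. On a graph one cannot simply pass to an open subset, because deleting a vertex changes the curvature at its neighbors. The Cauchy boundary of a locally finite graph lies infinitely many edges away, and the curvature bound has to hold all the way there. Several results suggest that this is a strong restriction. For Ollivier's curvature, gradient estimates hold without completeness \cite{MW}. On birth-death chains with counting measure, $\CD(K,\infty)$ forces completeness \cite{HM}. On unweighted graphs of bounded degree, $\CD(0,\infty)$ alone gives volume doubling and a Poincar\'e inequality \cite{GHH}. In the other direction, \cite{HM} contains infinite birth-death chains with $\CD(K,N)$ and $K>0$.

In this paper we show that locally finite graphs are as flexible as incomplete manifolds. Every compact manifold with boundary and $\Ric\geq K$ is a limit of locally finite graphs with $\CD(K,N)$, together with its boundary, its distance, and its Dirichlet and Neumann spectra (Theorem~\ref{t:boundary}). The boundary may be arbitrarily concave. Consequently, every non-compact manifold with $\Ric\ge K$ is a limit of such graphs (Corollary~\ref{c:all}). Positive curvature is then compatible with exponential volume growth, and every compact length space is a limit of positively curved graphs, see Examples~\ref{e:cover} and~\ref{e:length}. One might hope that a polar boundary restores the classical theory. Theorem~\ref{t:polar} shows that it does not.

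The closest earlier work on discretizing Ricci bounds concerns closed manifolds. Ollivier \cite{Ol} recovered the Ricci tensor from his coarse curvature, and Garc\'ia Trillos and Weber \cite{GTW} showed that lower bounds for this curvature pass to point clouds. Ache and Warren \cite{AW} approximated $\Gamma_2$ on smooth test functions, and spectral convergence of graph discretizations was proved in \cite{BIK}. We face two further difficulties. The condition $\CD(K,N)$ concerns all functions, including those which oscillate at the scale of one edge. Moreover, the edges must become shorter towards the boundary, and changing their length costs curvature.

Our main observation is that this cost is bounded independently of the ratio of the old length to the new one, provided the change is made in the right way (Proposition~\ref{p:cost}). The long jumps shrink while keeping their rate, and the short jumps are switched on while keeping their length. The bookkeeping resembles the IMS localization formula. This leads to a general discretization result (Theorem~\ref{t:discrete}), which needs a small surplus of curvature near the boundary. We create the surplus by a time change which is uniformly close to the identity, using a formula from \cite{St}.

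Section~\ref{s:setup} contains the definitions and the main results. In Section~\ref{s:kernels} we estimate the cost of a change of scale in Euclidean space, and in Section~\ref{s:discrete} we prove Theorem~\ref{t:discrete}. Theorems~\ref{t:boundary} and~\ref{t:polar} are proved in Section~\ref{s:time}, and Section~\ref{s:examples} gives examples. Appendix~\ref{s:app} contains a coercivity estimate.

\section{The set up and main results}\label{s:setup}

\subsection{Weighted graphs and intrinsic metrics}
A \textit{weighted graph} $(X,w,\mu)$ consists of a countable set $X$, a measure $\mu:X\to(0,\infty)$ and a symmetric function $w:X\times X\to[0,\infty)$ vanishing on the diagonal. Two vertices are \textit{neighbors} if $w(x,y)>0$. All our graphs are connected and \textit{locally finite}, so every vertex has finitely many neighbors.

Edge lengths $\sigma(x,y)>0$ define a path metric $d_\sigma$. As in \cite{HKMW}, it is called \textit{strongly intrinsic} if $\sum_y w(x,y)\sigma(x,y)^2\le\mu(x)$ for all $x$. The \textit{Cauchy boundary} $\cb$ is the complement of $X$ in the completion of $(X,d_\sigma)$.

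\subsection{Forms, operators and curvature}
For real functions on $X$ we put
\[
\cL f(x)=\frac1{\mu(x)}\sum_y w(x,y)(f(y)-f(x)),\qquad
2\Gamma(f,f')=\cL(ff')-f\cL f'-f'\cL f,
\]
and $\Gamma(f)=\Gamma(f,f)$, $\Gamma_2(f)=\frac12\cL\Gamma(f)-\Gamma(f,\cL f)$. The graph satisfies $\CD(K,N)$ if
\[
\Gamma_2(f)\ge K\,\Gamma(f)+\tfrac1N(\cL f)^2\qquad\text{for all } f:X\to\R .
\]

Let $\qn(f)=\sum_X\Gamma(f)\mu$ be defined on all $f\in L^2(X,\mu)$ for which the sum is finite. Let $Q$ be the closure of its restriction to the finitely supported functions $C_c(X)$. The associated operators $L^{\max}$ and $L$ are the two extreme Markovian extensions of $L_c=-\cL|_{C_c(X)}$, see \cite{HKLW}. The \textit{capacity} of $\cb$ is the infimum of $\qn(f)+\|f\|^2$ over all $f$ which are at least $1$ near $\cb$. The boundary is \textit{polar} if its capacity is zero. We use the following result \cite[Theorem~3]{HKMW}: if the metric is strongly intrinsic and $\cb$ is non-empty with finite capacity, then $\cb$ is polar if and only if $L_c$ has a unique Markovian extension.

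\subsection{Weighted manifolds}
A \textit{weighted manifold} $(M,g,V)$ is a connected Riemannian manifold without boundary, not necessarily complete, with a smooth function $V$. We write $n$ for the dimension, $d$ for the distance, and
\[
m=e^{-V}\vol,\qquad \Delta_V=\Delta-\langle\nabla V,\nabla\,\cdot\,\rangle,\qquad
\Ric_V=\Ric+\Hess V-dV\otimes dV .
\]

\begin{defi}
Let $h:M\to(0,1]$ be smooth. We say that $(M,g,V)$ has \textit{bounded geometry at scale $h$} if the following holds. For every $x$, normal coordinates at $x$ for the metric $h(x)^{-2}g$ exist on the unit ball. In these coordinates, the coefficients of this metric and of its inverse, $V-V(x)$ and $\log h-\log h(x)$ are bounded in every $C^i$ norm, uniformly in $x$.
\end{defi}

We call these coordinates the \textit{chart at $x$}. For smooth $\varphi$, let $[\varphi]_x$ be the supremum of its derivatives of orders $1,2,3$ in this chart.

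\subsection{Main results}
Throughout, $N=N(n)$ is a finite constant which depends only on the dimension.

\begin{theorem}\label{t:boundary}
Let $\overline M$ be a compact connected Riemannian $n$-manifold with non-empty smooth boundary $\partial M$ and interior $M$. Assume that $\Ric\ge Kg$. Then there are locally finite weighted graphs $(X_i,w_i,\mu_i)$ with $X_i\subset M$, all satisfying $\CD(K,N)$, and strongly intrinsic path metrics $d_i$ such that:
\begin{itemize}
\item[(a)] The Cauchy boundary of $(X_i,d_i)$ is $\partial M$. As $i\to\infty$, we have $\mu_i\to\vol$ weakly and $\sqrt{2n}\,d_i/d\to1$ uniformly on pairs of distinct vertices.
\item[(b)] The operators $L_i$ and $L_i^{\max}$ have discrete spectrum. For every $\nu$, their $\nu$-th eigenvalues converge to the $\nu$-th Dirichlet and Neumann eigenvalues of $\overline M$, respectively.
\end{itemize}
\end{theorem}

Exhausting a manifold by compact domains gives the next statement. We denote by $L_M$ the Friedrichs extension of $-\Delta$ on $C_c^\infty(M)$.

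\begin{cor}\label{c:all}
Let $M$ be any non-compact connected Riemannian $n$-manifold with $\Ric\ge Kg$. There are open sets $M_i$ exhausting $M$, locally finite weighted graphs on sets $X_i\subset M_i$ satisfying $\CD(K,N)$, and maps $\pi_i:M_i\to X_i$ converging uniformly to the identity, such that
\[
\big((L_i+1)^{-1}f|_{X_i}\big)\circ\pi_i\to(L_M+1)^{-1}f\quad\text{in }L^2(M)
\]
for all $f\in C_c(M)$. The left hand side is extended by zero.
\end{cor}

We now turn to polar boundaries. If $L_c$ is essentially self-adjoint and $\CD(K,\infty)$ holds with $K>0$, then $L$ has no spectrum in $(0,K)$. Indeed, summing the curvature condition gives $\|Lf\|^2\ge KQ(f)$ on the core $C_c(X)$. Uniqueness of the Markovian extension is not enough for this.

\begin{theorem}\label{t:polar}
For every $\lambda_0>0$ there is a locally finite weighted graph of finite measure which satisfies $\CD(1,N(2))$ and has the following properties. Its Cauchy boundary with respect to a strongly intrinsic path metric is polar, $L_c$ has a unique Markovian extension, and $e^{-tL}1=1$. Nevertheless, $L$ has spectrum in $(0,\lambda_0)$. If $\lambda_0\le1$, the gradient estimate $\Gamma(e^{-tL}f)\le e^{-2t}e^{-tL}\Gamma(f)$ fails for some $f\in C_c(X)$ and $t>0$.
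\end{theorem}

Both theorems rest on the following discretization result.

\begin{theorem}\label{t:discrete}
Let $(M,g,V)$ have bounded geometry at scale $h$ and put $u=\log(e/h)$. Assume that, for some $K\in\R$ and $\eta>0$,
\begin{equation}\label{e:surplus}
\Ric_V\ge\big(K+\eta\,h^{-2}u^{-3/2}\big)g .
\end{equation}
Then there is $C$ such that, for every sufficiently small $\eps>0$, there are a locally finite weighted graph $(X,w,\mu)$ with $X\subset M$ satisfying $\CD(K,N)$ and a Borel map $\pi:M\to X$ with these properties.
\begin{itemize}
\item[(a)] Every compact set contains finitely many vertices, $\pi$ is the identity on $X$, $d(y,\pi y)\le\eps^4h(y)^9$ for $y\in M$, and $\mu=\pi_*m$.
\item[(b)] For smooth $\varphi$ and $x\in X$,
\[
|\cL\varphi-\Delta_V\varphi|(x)\le C\eps\,h(x)^{-3/2}[\varphi]_x,\quad
\big|\Gamma(\varphi)-|\nabla\varphi|^2\big|(x)\le C\eps\,h(x)^{-3/2}[\varphi]_x^2 .
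\]
\item[(c)] There is a strongly intrinsic path metric with $|\sqrt{2n}\,d_\sigma-d|\le C\eps d$ on $X$.
\item[(d)] For every compact $A$ there is $c_A>0$, independent of $\eps$, such that $w(x,y)\ge c_A\eps^{-n-2}\mu(x)\mu(y)$ whenever $x\in A$ and $0<d(x,y)\le c_A\eps$.
\end{itemize}
\end{theorem}

\begin{rem}
(a) The exponent $3/2$ matters in two ways. It is less than $2$, which leaves room for the refinement of the mesh. It is greater than $1$, which allows a bounded time change to produce \eqref{e:surplus} near a smooth boundary.

(b) We make no attempt to optimize $N$, and the number of neighbors in our graphs is not uniformly bounded. For a general manifold, Corollary~\ref{c:all} concerns only the Friedrichs extension. We do not know whether the Cauchy boundary of an arbitrary manifold can be reproduced as in Theorem~\ref{t:boundary}.
\end{rem}

\section{The cost of a change of scale}\label{s:kernels}

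In this section we work in $\R^n$. All functions $f,\psi$ are bounded and measurable, and $C$ denotes constants which depend only on $n$.

\subsection{A formula for $\Gamma_2$}
Let $P(s,z)$ be a bounded kernel which vanishes when $|s-z|$ is large, and put $a=P(0,\cdot)$. Define $\Gamma$ and $\Gamma_2$ from the operator $f\mapsto\int(f(z)-f(\cdot))P(\cdot,z)\,dz$. If $f(0)=0$, expanding the definitions gives $4\Gamma_2(f)(0)=G_P(f)$, where
\begin{multline}\label{e:G}
G_P(f)=\iint a(s)P(s,z)\big[(f(z)-2f(s))^2-f(s)^2\big]\,ds\,dz\\
-\int a\int af^2+2\Big(\int af\Big)^2 .
\end{multline}
We regard $G_P$ as a quadratic form on all $f$ and write $G_P(f,f')$ for its polarization. Put
\[
Df(s,t)=f(s+t)-f(s)-f(t).
\]
If $P(s,z)=c(z-s)$, where $c$ may change sign, another expansion gives
\begin{equation}\label{e:E}
G_P(f)=E_c(f):=\iint c(s)c(t)\,Df(s,t)^2\,ds\,dt .
\end{equation}
This is the familiar reason why abelian Cayley graphs have non-negative curvature, compare \cite{CY}. Note that $D$ annihilates linear functions.

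\subsection{Two scales}
Let $k(s)$ be a multiple of $(R^2-|s|^2)_+^{10}$, where the multiple and $R$ are chosen so that $\int k=1$ and $\int s_is_jk=2\delta_{ij}$. Then $k$ is of class $C^9$ and $\sqrt k$ is Lipschitz. Put $k_r(s)=r^{-n}k(s/r)$ and
\[
E_{r,r'}(\psi)=\iint k_r(s)k_{r'}(t)\,D\psi(s,t)^2\,ds\,dt .
\]
Let $\psi_e$ and $\psi_o$ be the even and odd parts of $\psi$.

\begin{lem}\label{l:two}
Let $0<r'\le r$ and let $\xi,v$ be unit vectors. Then:
\begin{itemize}
\item[(a)] $\int k_{r'}\psi_e^2\le CE_{r,r'}(\psi)$.
\item[(b)] $\big|\int\psi\,\partial_rk_r\big|\le C\,E_{r,r'}(\psi)^{1/2}/r'$.
\item[(c)] $\big|\iint(\xi\cdot s)(v\cdot s)k_r(s)k_{r'}(t)(\psi(s+t)-\psi(s))\,ds\,dt\big|\le C\,rr'E_{r,r'}(\psi)^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
By scaling we may take $r=1$.

(a) We have $D\psi(s,t)+D\psi(s+t,-t)=-2\psi_e(t)$. Square this identity and integrate against $\min\{k(s),k(s+t)\}k_{r'}(t)$. The integral of the minimum over $s$ is bounded below for $|t|\le R$, and (a) follows.

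(b) At $r=1$ we have $\partial_rk_r=-\operatorname{div}(sk)$. The functions $\partial_rk_r$, $sk$ and $\nabla k_{r'}$ have integral zero. Hence, integrating by parts,
\[
\int\psi\,\partial_rk_r=-\iint\big[\partial_rk_r(s)\,k_{r'}(t)+k(s)\,s\cdot\nabla k_{r'}(t)\big]D\psi(s,t)\,ds\,dt .
\]
Now apply the Cauchy--Schwarz inequality with $\int(\partial_rk_r)^2/k\le C$ and $\int|\nabla k_{r'}|^2/k_{r'}\le C/r'^2$.

(c) Let $B(s,t)=\psi(s+t)-\psi(s)-\psi_o(t)=D\psi(s,t)+\psi_e(t)$. Then $B(s+t,-t)=-B(s,t)$, so (a) gives
\[
\iint(k(s)+k(s+t))\,k_{r'}(t)B(s,t)^2\,ds\,dt\le CE_{1,r'}(\psi).
\]
With $\Phi(s)=(\xi\cdot s)(v\cdot s)k(s)$, the integral in (c) equals
\[
\iint\Phi(s)k_{r'}(t)B(s,t)\,ds\,dt=\frac12\iint(\Phi(s)-\Phi(s+t))k_{r'}(t)B(s,t)\,ds\,dt .
\]
As $\sqrt k$ is Lipschitz, $|\Phi(s)-\Phi(s+t)|\le C|t|(k(s)+k(s+t))^{1/2}$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

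\subsection{A path between two scales}
For $0<\delta<1$ and $0\le\theta\le\arccos\delta$ define
\[
c=c_{\delta,\theta}=k_r+\lambda k_\delta,\qquad r=\cos\theta,\qquad\lambda=\delta^{-2}\sin^2\theta .
\]
This path starts at $k$ and ends at $\delta^{-2}k_\delta$. The support of $c$ is the ball of radius $rR$. Since $r^2+\lambda\delta^2=1$, the second moments $\int s_is_jc=2\delta_{ij}$ do not depend on $\theta$. Write $\dot c=\partial_\theta c$.

For $\xi,v\in\R^n$, let $\Lambda(\psi)$ be the first order change of $G_P(v\cdot s,\psi)$ when $P(s,s+t)=c(t)$ is perturbed by $(\xi\cdot s)\dot c(t)$. By \eqref{e:G},
\begin{equation}\label{e:Lambda}
\Lambda(\psi)=\iint c(s)\dot c(t)(\xi\cdot s)\big[v\cdot(t-s)\,(\psi(s+t)-2\psi(s))-(v\cdot s)\psi(s)\big]ds\,dt .
\end{equation}
The point of the next estimate is that its constant does not depend on $\delta$.

\begin{pro}\label{p:cost}
There is $C_0=C_0(n)$ such that, for all $\delta,\theta,\xi,v$ and $\psi$,
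\[
\Lambda(\psi)^2\le C_0|\xi|^2|v|^2E_c(\psi)\qquad\text{and}\qquad\Big(\int c\,\psi\Big)^2\le C_0E_c(\psi).
\]
\end{pro}

\begin{proof}
We have $E:=E_c(\psi)=E_{r,r}+2\lambda E_{r,\delta}+\lambda^2E_{\delta,\delta}$. The second inequality follows from Lemma~\ref{l:two}(a), applied to the pairs $(r,r)$ and $(\delta,\delta)$.

For the first, let $|\xi|=|v|=1$. We have
\[
\dot c=-\sin\theta\,\partial_rk_r+\dot\lambda k_\delta,\qquad\dot\lambda=2r\sqrt\lambda/\delta=2\delta^{-2}\sin\theta\cos\theta .
\]
Since $c$ and $\dot c$ are even, $\Lambda=\Lambda_1+\sin\theta\,\Lambda_2-\dot\lambda\Lambda_3$, where
\begin{align*}
\Lambda_1&=\iint c(s)(\xi\cdot s)\,\dot c(t)(v\cdot t)\,D\psi(s,t)\,ds\,dt,\\
\Lambda_2&=\iint c(s)(\xi\cdot s)(v\cdot s)\,\partial_rk_r(t)\,(\psi(s+t)-\psi(s))\,ds\,dt,\\
\Lambda_3&=\iint c(s)(\xi\cdot s)(v\cdot s)\,k_\delta(t)\,(\psi(s+t)-\psi(s))\,ds\,dt .
\end{align*}

By the Cauchy--Schwarz inequality, $\Lambda_1^2\le2E\int|t|^2\dot c^2/c$. Moreover,
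\[
\int|t|^2\frac{\dot c^2}c\le\int|t|^2\frac{(\partial_rk_r)^2}{k_r}+\frac{\dot\lambda^2}\lambda\int|t|^2k_\delta\le C+8nr^2,
\]
where the second term is absent if $\lambda=0$.

In $\Lambda_2$ we write $\psi(s+t)-\psi(s)=D\psi(s,t)+\psi(t)$. The square of the first contribution is at most
\[
E\int|s|^4c\int(\partial_rk_r)^2/k_r\le CE\,(r^4+\lambda\delta^4)\,r^{-2}\le CE .
\]
The second contribution is $2(\xi\cdot v)\int\psi\,\partial_rk_r$. Lemma~\ref{l:two}(b) with $r'=r$ and with $r'=\delta$ gives
\[
\Big(\int\psi\,\partial_rk_r\Big)^2=(r^2+\lambda\delta^2)\Big(\int\psi\,\partial_rk_r\Big)^2\le C(E_{r,r}+\lambda E_{r,\delta})\le CE .
\]

Finally, Lemma~\ref{l:two}(c) for the pairs $(r,\delta)$ and $(\delta,\delta)$ yields
\[
|\dot\lambda\Lambda_3|\le C\dot\lambda\big(r\delta E_{r,\delta}^{1/2}+\lambda\delta^2E_{\delta,\delta}^{1/2}\big)\le C\big((\lambda E_{r,\delta})^{1/2}+\lambda E_{\delta,\delta}^{1/2}\big)\le CE^{1/2}.\qedhere
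\]
\end{proof}

From now on $N=1+16C_0$.

\section{Discretization}\label{s:discrete}

Let $(M,g,V)$, $h$, $u$, $K$ and $\eta$ be as in Theorem~\ref{t:discrete}. Fix a smooth non-decreasing function $\chi$ which is $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$.

\subsection{Construction of the graph}
Let $b\in(0,1]$ be a constant, to be fixed in \eqref{e:b} independently of $\eps$. For $j=0,1,\dots$ put
\[
\rho=b\,u^{1/4},\qquad u_j=(j/b)^4,\qquad l_j=\eps e^{-2u_j},\qquad\delta_j=l_{j+1}/l_j .
\]
The edge length will pass from $l_j$ to $l_{j+1}$ in the region $j\le\rho\le j+1$, which is the region $u_j\le u\le u_{j+1}$. For $\varrho\in[j,j+1]$ let
\begin{equation}\label{e:stage}
\mathbf c_\varrho(t)=l_j^{-n-2}\,c_{\delta_j,\theta_j(\varrho)}(t/l_j),\qquad\theta_j(\varrho)=\chi(\varrho-j)\arccos\delta_j .
\end{equation}
For $|\varrho-j|\le1/3$ we have $\mathbf c_\varrho=l_j^{-2}k_{l_j}$. So the definitions match, and \eqref{e:stage} remains valid for $j-1/3\le\varrho\le j+4/3$. The radius of the support does not increase with $\varrho$ and lies between $Rl_{j+1}$ and $Rl_j$. Regarding radial functions as functions of the radius, we define the symmetric kernel
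\[
q(y,z)=e^{(V(y)+V(z))/2}\,\mathbf c_{(\rho(y)+\rho(z))/2}(d(y,z)),\qquad y,z\in M .
\]
Choose $X$, $\pi$ and $\mu$ as in Theorem~\ref{t:discrete}(a), for instance a sufficiently fine net and a nearest point map. For distinct vertices put
\[
w(x,y)=q(x,y)\mu(x)\mu(y).
\]

For $x\in M$ let $j=\lfloor\rho(x)\rfloor$, $\delta=\delta_j$ and $\tau=l_j/h(x)$. We have $h(x)\ge e^{-u_{j+1}}$ and $u_{j+1}/u_j\to1$. Therefore, for every $p\geq0$,
\begin{equation}\label{e:small}
\delta^{-p}\tau\,h(x)^{-1/2}\le\eps\exp\big(2p(u_{j+1}-u_j)+\tfrac32u_{j+1}-2u_j\big)\le C_p\,\eps
\end{equation}
with $C_p$ independent of $x$ and $\eps$.

If $q(y,z)>0$ and $\rho(y)\le\rho(z)$, then $d(y,z)\le Rl_{\lfloor\rho(y)\rfloor}\le C\eps h(y)$. For small $\eps$ this implies $|\rho(y)-\rho(z)|<1/10$. Hence the graph is locally finite, and near $x$ the kernel $q$ is given by \eqref{e:stage} with the single index $j$.

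Until Subsection~\ref{ss:proof} we fix a vertex $x$ and work in the chart at $x$. Thus we replace $g$ by $h(x)^{-2}g$ and $V$ by $V-V(x)$. This multiplies $\cL$ and $K$ by $h(x)^2$ and turns $l_j$ into $\tau$. Since $l_j\ge\eps e^{-2}h(x)^2$, the map $\pi$ moves points of the chart by at most $C\tau^4$.

\textit{Convention.} We write $O(Y)$ for a quantity bounded by $C\delta^{-C}Y$, with $C$ independent of $x$ and $\eps$. By \eqref{e:small}, for every fixed $\beta>0$ we have
\begin{equation}\label{e:absorb}
|O(\tau^\beta)|\le C(\eps h(x)^{1/2})^\beta\le C\eps^\beta u(x)^{-3/2}.
\end{equation}

Let $\theta(y,z)=\theta_j((\rho(y)+\rho(z))/2)$. Its derivatives in the chart are uniformly bounded. Put $c=c_{\delta,\theta(0,0)}$, and let $r$ be as in Section~\ref{s:kernels}. Let $\xi$ be the gradient of $y\mapsto\theta(y,y)$ at $0$. Then $|\xi|\le C_1b\,u(x)^{-3/4}$, where $C_1$ depends only on $\chi$ and $\sup|\nabla h|$. We fix $b$ so that
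\begin{equation}\label{e:b}
C_0|\xi|^2\le\tfrac12\eta\,u(x)^{-3/2}.
\end{equation}

\subsection{Smooth functions}
Let $\cA\varphi(y)=\int(\varphi(z)-\varphi(y))q(y,z)\,dm(z)$.

\begin{lem}\label{l:smooth}
On a ball of fixed radius about $0$ and for $i\le3$, we have $\|\cA\varphi-\Delta_V\varphi\|_{C^i}=O(\tau)\|\varphi\|_{C^{i+3}}$, where the last norm is taken over the chart.
\end{lem}

\begin{proof}
Choose a smooth orthonormal frame. Put $z=\exp_y(\tau t)$, and let $J_y$ be the Jacobian of $\exp_y$. Then
\[
\cA\varphi(y)=\tau^{-2}\int(\varphi(z)-\varphi(y))\,c_{\delta,\theta(y,z)}(t)\,e^{(V(y)-V(z))/2}J_y(\tau t)\,dt .
\]
We expand the integrand in $\tau$. The first order term is odd in $t$. At second order, the derivative of $\theta$ is multiplied by the second moments of $\partial_\theta c_{\delta,\theta}$, which vanish. The remaining second order terms give $\Delta_V\varphi(y)$. The Taylor remainder and its first three derivatives in $y$ are $O(\tau^3)$, since $k\in C^9$ and $\cos\theta\ge\delta$.
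\end{proof}

Next we magnify the chart by $1/\tau$. With $J=J_0$, put
\[
P(s,z)=\tau^{n+2}q(\pi(\tau s),\pi(\tau z))\,e^{-V(\tau z)}J(\tau z),\qquad a=P(0,\cdot),\qquad G=G_P .
\]
Let $P^*$ be defined in the same way without $\pi$. Only $s,z$ in a fixed ball play a role. If $F:X\to\R$ vanishes at $x$ and $f(s)=F(\pi(\tau s))$, then
\begin{equation}\label{e:dictionary}
\tau^2\cL F(x)=\int af,\qquad\tau^2\Gamma(F)(x)=\frac12\int af^2,\qquad4\tau^4\Gamma_2(F)(x)=G(f).
\end{equation}

In normal coordinates, $d(\tau s,\tau z)^2/\tau^2$ is smooth in $(\tau,s,z)$ and equals $|z-s|^2+O(\tau^2)$. Also $J(\tau z)=1+O(\tau^2)$. Hence
\begin{equation}\label{e:expansion}
P=P^*+O(\tau^3),\qquad P^*(s,s+t)=c(t)+\tau c_1(t)+\tau(\xi\cdot s)\dot c(t)+O(\tau^2),
\end{equation}
where $c_1(t)=\frac12(\xi\cdot t)\dot c(t)-\frac12dV(t)c(t)$.

For $v\in\R^n$ let $f_v(s)=v\cdot\pi(\tau s)/\tau=v\cdot s+O(\tau^3)|v|$. The kernel $P^*$ describes the operator $\tau^2\cA$, and the function $y\mapsto v\cdot y$ has vanishing Hessian at $0$. Since $\Gamma_2$ is built from the generator by products and compositions, Lemma~\ref{l:smooth} and Bochner's formula give
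\begin{equation}\label{e:linear}
\begin{gathered}
G(f_v)=4\tau^2(\Ric+\Hess V)(v,v)+O(\tau^3)|v|^2,\\
\int af_v=-\tau\,dV(v)+O(\tau^2)|v|,\qquad\frac12\int af_v^2=|v|^2+O(\tau)|v|^2 .
\end{gathered}
\end{equation}

\subsection{Arbitrary functions}
Let $p(z)=\int a(s)P(s,z)\,ds$ be the density of two consecutive jumps. By \eqref{e:expansion}, $p=c*c+O(\tau)$. Put $\|\psi\|_p^2=\int p\psi^2$.

The density $p$ degenerates at the edge of its support, which we treat separately. Let
\[
I=\{c*c\ge\sqrt\tau\},\qquad Z=\{p>0\}\setminus I,\qquad\psi_1=1_I\psi,\qquad\psi_2=\psi-\psi_1 .
\]
The support of $p$ lies in the ball of radius $2rR+O(\tau)$. Moreover, $c*c\ge k_r*k_r$, and $k*k$ is bounded below by a constant times a power of the distance to the edge of its support. Hence there is $\beta=\beta(n)\in(0,1/2]$ such that $Z$ has volume $O(\tau^{2\beta})$.

For small $\eps$, the supports of $a$ and $c$ lie in the ball of radius $3rR/2$. This ball is contained in $I$, and $p$ is bounded below on it by a constant depending only on $n$. On $I$ we have $\frac12c*c\le p\le2\,c*c$. In particular,
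\begin{equation}\label{e:norms}
\int_{|s|\le3rR/2}\psi^2\le C\|\psi\|_p^2,\qquad\int\psi_1^2\le2\tau^{-1/2}\|\psi\|_p^2 .
\end{equation}

\begin{lem}\label{l:rough}
For all $v$ and $\psi$,
\begin{align*}
G(\psi)&=E_c(\psi_1)+\|\psi_2\|_p^2+O(\tau^\beta)\|\psi\|_p^2,\\
G(f_v,\psi)&=\tau\Lambda(\psi_1)+O(\tau^{1+\beta})|v|\,\|\psi\|_p .
\end{align*}
\end{lem}

\begin{proof}
By \eqref{e:E}, \eqref{e:expansion} and \eqref{e:norms}, $G(\psi_1)=E_c(\psi_1)+O(\tau^{1/2})\|\psi\|_p^2$. As $\psi_2$ vanishes on the support of $a$, we have $G(\psi_2)=\|\psi_2\|_p^2$ and
\begin{align*}
|G(\psi_1,\psi_2)|&=2\Big|\iint a(s)P(s,z)\psi_1(s)\psi_2(z)\,ds\,dz\Big|\\
&\le2\|\psi_2\|_p\Big(\int a(s)\psi_1(s)^2\int_ZP(s,z)\,dz\,ds\Big)^{1/2}=O(\tau^\beta)\|\psi\|_p^2 .
\end{align*}
This proves the first formula.

By \eqref{e:E}, the translation invariant kernel $c+\tau c_1$ contributes nothing to $G(v\cdot s,\psi_1)$. So \eqref{e:expansion} and \eqref{e:Lambda} give
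\[
G(f_v,\psi_1)=\tau\Lambda(\psi_1)+O(\tau^2)|v|\int|\psi_1|=\tau\Lambda(\psi_1)+O(\tau^{7/4})|v|\,\|\psi\|_p .
\]
Furthermore, $G(f_v,\psi_2)=\int H\psi_2$, where
\[
H(z)=\int a(s)P(s,z)(f_v(z)-2f_v(s))\,ds .
\]
It suffices to show that $H=O(\tau\sqrt p\,)|v|$, because then $\int H\psi_2=O(\tau^{1+\beta})|v|\,\|\psi\|_p$.

Consider $\Pi=P^*(0,s)P^*(s,z)$ as a function of $\tau$, with $\delta$ and the function $\theta$ held fixed. It extends to a non-negative $C^2$ function on a fixed interval about $0$, with $C^2$ norm $O(1)$. Taylor's formula for a non-negative function gives $|\partial_\tau\Pi|=O(\sqrt\Pi)$ on the middle half of this interval. Therefore,
\[
a(s)P(s,z)-c(s)c(z-s)=O\big(\tau\sqrt{a(s)P(s,z)}+\tau^2\big).
\]
The substitution $s\mapsto z-s$ shows that $\int c(s)c(z-s)\,v\cdot(z-2s)\,ds=0$. Hence $H=O(\tau\sqrt p+\tau^2)|v|$, which is the required bound where $p\ge\tau^2$. Where $p<\tau^2$, we use $|H|\le Cp|v|\le C\tau\sqrt p\,|v|$.
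\end{proof}

\subsection{Proof of Theorem~\ref{t:discrete}}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{t:discrete}]
We first verify $\CD(K,N)$ at $x$. Let $F(x)=0$ and let $f$ be as in \eqref{e:dictionary}. The linear map $v\mapsto\int a(s)f_v(s)\,s\,ds=2v+O(\tau)|v|$ is invertible. So we can write
\[
f=f_v+\tau\psi\qquad\text{with}\qquad\int a(s)\psi(s)\,s\,ds=0 .
\]
Put $E=E_c(\psi_1)$ and $S=|v|^2+\|\psi\|_p^2$. We have $\int c\psi_1s\,ds=O(\tau)\|\psi\|_p$. Lemma~\ref{l:coercive} in the appendix therefore gives, for small $\eps$,
\begin{equation}\label{e:control}
\|\psi\|_p^2=O\big(E+\|\psi_2\|_p^2\big).
\end{equation}

By \eqref{e:linear} and Lemma~\ref{l:rough},
\begin{align*}
\frac{G(f)}{4\tau^2}&=(\Ric+\Hess V)(v,v)+\tfrac12\Lambda(\psi_1)+\tfrac14E+\tfrac14\|\psi_2\|_p^2+O(\tau^\beta)S,\\
\frac12\int af^2&=|v|^2+O(\tau)S,\\
\Big(\frac1\tau\int af\Big)^2&=\Big(\int c\psi_1-dV(v)\Big)^2+O(\tau)S .
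\end{align*}
Proposition~\ref{p:cost} and the choice $N=1+16C_0$ yield
\[
\tfrac12|\Lambda(\psi_1)|\le C_0|\xi|^2|v|^2+\tfrac1{16}E,\qquad
\frac1N\Big(\int c\psi_1-dV(v)\Big)^2\le dV(v)^2+\tfrac1{16}E .
\]
In the chart, assumption \eqref{e:surplus} reads $\Ric_V(v,v)\ge(Kh(x)^2+\eta u(x)^{-3/2})|v|^2$. Together with \eqref{e:b} we obtain
\begin{multline*}
\frac{G(f)}{4\tau^2}-\frac{Kh(x)^2}2\int af^2-\frac1N\Big(\frac1\tau\int af\Big)^2\\
\ge\tfrac12\eta\,u(x)^{-3/2}|v|^2+\tfrac18\big(E+\|\psi_2\|_p^2\big)-|O(\tau^\beta)|\,S .
\end{multline*}
By \eqref{e:absorb} and \eqref{e:control}, the right hand side is non-negative once $\eps$ is small, uniformly in $x$. In view of \eqref{e:dictionary}, this is $\CD(K,N)$ at $x$.

Property (a) holds by construction. In the chart, \eqref{e:expansion} shows that $\cL\varphi(x)=\cA\varphi(x)+O(\tau^2)[\varphi]_x$. Lemma~\ref{l:smooth}, applied to $\varphi-\varphi(x)$, and \eqref{e:absorb} now give the first estimate in (b). The second follows by applying the first to $(\varphi-\varphi(x))^2$. Property (d) holds because only finitely many $j$ occur on a compact set and $\delta_j$ does not depend on $\eps$.

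We prove (c), which also shows that the graph is connected. Applying (b) to $d(x,\cdot)^2$ gives $\sum_yw(x,y)d(x,y)^2\le(2n+C\eps)\mu(x)$. So $\sigma=(2n+C\eps)^{-1/2}d$ defines a strongly intrinsic path metric, and $d_\sigma\ge(2n+C\eps)^{-1/2}d$.

For the reverse bound, note that $l_{j+1}\ge\eps h(x)^3/C$. Thus every other vertex within distance $\eps h(x)^3/C$ of $x$ is a neighbor of $x$. If two vertices are not neighbors, join them by a curve of length at most $1+\eps$ times their distance. Cut it into pieces whose lengths are comparable to the local value of $\eps^2h^3$, and apply $\pi$ to the endpoints. By (a), this gives a path in the graph and increases the total length by a factor of at most $1+C\eps^2$.
\end{proof}

\section{Time changes and the boundary}\label{s:time}

\subsection{A surplus of curvature}
The next formula is a special case of the transformation rules in \cite{St}.

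\begin{lem}\label{l:time}
Let $(M,g)$ be a Riemannian manifold and let $\omega$ be smooth. The weighted manifold $(M,g',V)$ with $g'=e^{2\omega}g$ and $V=(n-2)\omega$ has measure $e^{2\omega}\vol_g$, Laplacian $e^{-2\omega}\Delta_g$, and the same Dirichlet integral as $(M,g)$. Its curvature is
\[
\Ric_V'=\Ric-(\Delta\omega)\,g-(n-1)(n-2)\,d\omega\otimes d\omega ,
\]
where the right hand side refers to $g$.
\end{lem}

\begin{proof}
The first statements are immediate. For the last, add the standard identities
\begin{align*}
\Ric'&=\Ric-(n-2)(\Hess\omega-d\omega\otimes d\omega)-(\Delta\omega+(n-2)|\nabla\omega|^2)g,\\
\Hess'V&=(n-2)\big(\Hess\omega-2\,d\omega\otimes d\omega+|\nabla\omega|^2g\big),
\end{align*}
and subtract $dV\otimes dV$.
\end{proof}

Let $\overline M$ be as in Theorem~\ref{t:boundary}. Let $U$ vanish on $\partial M$ and solve $-\Delta U=\text{const}>0$, normalized by $\max U=1$. It is smooth up to the boundary and positive in $M$. By Hopf's lemma, $|\nabla U|^2+U$ is bounded below and $U$ is comparable to the distance to $\partial M$. For small $\gamma>0$ put
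\[
W=3-\log U,\qquad
\omega=\begin{cases}\gamma\,(W^{-1/2}-1)&\text{if }K\ge0,\\ \gamma\,W^{-1/2}&\text{if }K<0.\end{cases}
\]
Then $|\omega|\le\gamma$, and the sign of $\omega$ ensures that $Kg\ge Kg'$.

\begin{lem}\label{l:surplus}
For small $\gamma$, the weighted manifold $(M,g',V)$ satisfies the assumptions of Theorem~\ref{t:discrete}, with $h$ a small multiple of $U$ and with the same $K$.
\end{lem}

\begin{proof}
Consider coordinate balls about $x$ whose radius is a small multiple of $U(x)$, rescaled to unit size. There $g/U(x)^2$, $\log(U/U(x))$ and $\omega$ are uniformly bounded with all derivatives. This gives bounded geometry at scale $h$. Moreover, $u$ is comparable to $W$. Since $W\ge3$,
\begin{gather*}
-\Delta\omega\ge\gamma\,W^{-3/2}U^{-2}\big(\tfrac14|\nabla U|^2-\tfrac12U\Delta U\big)\ge\frac\gamma C\,W^{-3/2}U^{-2},\\
|\nabla\omega|^2\le C\gamma^2W^{-3/2}U^{-2}.
\end{gather*}
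Now \eqref{e:surplus} follows from Lemma~\ref{l:time}.
\end{proof}

\subsection{Convergence of the forms}
We keep $\gamma$ fixed and consider the graphs which Theorem~\ref{t:discrete} associates with $(M,g',V)$. Constants may depend on $\gamma$ but not on $\eps$. The first step is a pair of Hardy inequalities, obtained by the usual method of test functions and supersolutions.

\begin{lem}\label{l:hardy}
For small $\eps$,
\begin{align*}
\sum_XU^{-1/2}F^2\mu&\le C(\qn(F)+\|F\|^2),&&F\in D(\qn),\\
\sum_XU^{-2}F^2\mu&\le C\,Q(F),&&F\in D(Q).
\end{align*}
\end{lem}

\begin{proof}
For $t>0$ let $\Phi_t$ vanish near $0$ and satisfy $\Phi_t''(y)=\chi(y/t)y^{-1/2}$. Then $\varphi=\Phi_t(U)$ has compact support in $M$, and $[\varphi]_x\le CU(x)^{3/2}$ uniformly in $t$. Theorem~\ref{t:discrete}(b) gives
\[
\cL\varphi\ge C^{-1}U^{-1/2}1_{\{U\ge t\}}-C,\qquad\Gamma(\varphi)\le C .
\]
Summation by parts yields
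\[
\sum_XF^2\,\cL\varphi\,\mu=-2\sum_XF\,\Gamma(F,\varphi)\mu\le C\|F\|\,\qn(F)^{1/2}.
\]
Letting $t\to0$ proves the first inequality.

Next, $-\Delta\sqrt U\ge U^{-3/2}/C$. By Theorem~\ref{t:discrete}(b), the same bound holds for $-\cL\sqrt U$, with a larger $C$. The second inequality now follows from the estimate $Q(F)\ge\sum_X(-\cL\varphi/\varphi)F^2\mu$, valid for $\varphi>0$ and $F\in C_c(X)$.
\end{proof}

\begin{lem}\label{l:mosco}
Let $\eps\to0$ along a sequence.
\begin{itemize}
\item[(a)] If $f\in C^\infty(\overline M)$, then $\qn(f|_X)\to\int|\nabla f|^2d\vol$ and $f\circ\pi\to f$ uniformly.
\item[(b)] Suppose that $\qn(F_\eps)+\|F_\eps\|^2$ is bounded. Then a subsequence of $F_\eps\circ\pi$ converges in $L^2(M)$ to some $f\in H^1(M)$, and $\int|\nabla f|^2d\vol\le\liminf\qn(F_\eps)$ along this subsequence. If $F_\eps\in D(Q)$, then $f\in H_0^1(M)$.
\end{itemize}
\end{lem}

\begin{proof}
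Part (a) follows from Theorem~\ref{t:discrete}(a) and (b), since $[f]_x\le Ch(x)$.

For (b), mollify $F_\eps\circ\pi$ in local coordinates at a scale which is a small multiple of $\eps$. By Theorem~\ref{t:discrete}(d), on each compact set the result is bounded in $H^1$ and lies within $C\eps$ of $F_\eps\circ\pi$ in $L^2$. Hence a subsequence converges in $L^2_{\rm loc}$ to some $f\in H^1_{\rm loc}$. The first inequality of Lemma~\ref{l:hardy} upgrades this to convergence in $L^2(M)$.

Let $\zeta,\varphi\in C_c^\infty(M)$ with $0\le\zeta\le1$. Then
\begin{align*}
\qn(F_\eps)&\ge\sum_X\zeta\,\big(2\Gamma(F_\eps,\varphi)-\Gamma(\varphi)\big)\mu\\
&=-2\sum_XF_\eps\big(\zeta\cL\varphi+\Gamma(\zeta,\varphi)\big)\mu-\sum_X\zeta\,\Gamma(\varphi)\mu .
\end{align*}
By Theorem~\ref{t:discrete}(b), the last line tends to $\int\zeta(2\langle\nabla f,\nabla\varphi\rangle-|\nabla\varphi|^2)\,d\vol$. We let $\varphi\to f$ in $H^1$ near the support of $\zeta$, and then $\zeta\uparrow1$. This proves the lower bound. If $F_\eps\in D(Q)$, the second inequality of Lemma~\ref{l:hardy} gives $f/U\in L^2(M)$, so $f\in H^1_0(M)$.
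\end{proof}

\subsection{Proofs of Theorem~\ref{t:boundary} and Corollary~\ref{c:all}}

\begin{proof}[Proof of Theorem~\ref{t:boundary}]
By Lemma~\ref{l:surplus}, the graphs above satisfy $\CD(K,N)$. Distances for $g'$ and $g$ differ by a factor of at most $e^\gamma$. The set $X$ is discrete in $M$ and accumulates at every point of $\partial M$. So Theorem~\ref{t:discrete}(c) shows that its completion is $X\cup\partial M$. The convergence statements in (a) follow from Theorem~\ref{t:discrete}(a) and (c) as $\eps\to0$ and $\gamma\to0$.

The sets $\{x\in X\mid U(x)\ge t\}$ are finite. By Lemma~\ref{l:hardy}, $D(\qn)$ therefore embeds compactly into $L^2(X,\mu)$, and both spectra are discrete.

For fixed $\gamma$, the eigenvalues converge as $\eps\to0$ to those of $-e^{-2\omega}\Delta$ with the corresponding boundary condition. This is the standard min-max argument, as in \cite{BIK}. For the upper bound, apply Lemma~\ref{l:mosco}(a) to a $\nu$-dimensional space of functions in $C^\infty(\overline M)$, or in $C_c^\infty(M)$ in the Dirichlet case. For the lower bound, apply Lemma~\ref{l:mosco}(b) to the first $\nu$ orthonormal eigenfunctions of the graph and to their linear combinations. The limiting eigenvalues differ from those of $-\Delta$ by a factor of at most $e^{2\gamma}$. A diagonal sequence completes the proof.
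\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:all}]
Exhaust $M$ by relatively compact connected domains $M_i$ with smooth boundary. Their Dirichlet resolvents converge strongly to $(L_M+1)^{-1}$.

On a fixed domain, the function $(L+1)^{-1}f|_X$ minimizes $Q(F)+\|F\|^2-2\langle f,F\rangle$. By Lemma~\ref{l:mosco}, these minimizers converge in $L^2$, as $\eps\to0$, to the minimizer over $H_0^1$ of the corresponding functional with measure $e^{2\omega}\vol$. As $\gamma\to0$, the latter converges to the Dirichlet resolvent of the domain applied to $f$.

Choose a diagonal sequence which works for a countable set of functions $f$, dense in $C_c(M)$ for uniform convergence with supports in fixed compact sets. As the resolvents are contractions, it works for all $f\in C_c(M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:polar}}

\begin{proof}[Proof of Theorem~\ref{t:polar}]
For an integer $T\ge1$, consider the $T$-fold cover of the unit sphere without its poles,
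\[
g=dr^2+T^2\sin^2r\,d\alpha^2,\qquad 0<r<\pi,\quad\alpha\in\R/2\pi\mathbb Z .
\]
Put $W=1-\log\sin r$, $\omega=\gamma\sqrt W$ and $g'=e^{2\omega}g$. Since $\Delta W=1$, Lemma~\ref{l:time} with $n=2$ gives
\[
\Ric'=\big(1-\tfrac\gamma2W^{-1/2}+\tfrac\gamma4W^{-3/2}\cot^2r\big)g\ge\big(1-\gamma+\tfrac\gamma4W^{-3/2}\sin^{-2}r\big)g .
\]
For small $\gamma$ we have
\[
\tfrac12e^{2\omega}\le1-\gamma+\tfrac\gamma8W^{-3/2}\sin^{-2}r .
\]
Indeed, where $\omega\le1/4$ the term $1-\gamma$ suffices. Elsewhere $W\ge(4\gamma)^{-2}$ is large, and the last term is at least $W^{-2}e^{2W-2}/32$. We fix such a $\gamma$, independently of $T$.

Let $h$ be a small multiple of $e^\omega\sin r$. Then $g'$ has bounded geometry at scale $h$, the function $u$ is comparable to $W$, and \eqref{e:surplus} holds with $K=1/2$. Theorem~\ref{t:discrete} gives graphs which satisfy $\CD(1/2,N(2))$. They have finite measure, and their Cauchy boundary consists of the two poles.

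For $t\ge1$ let $\zeta_t=1-\chi(W/3t)$. This function is $1$ where $W\le t$ and $0$ where $W\ge2t$. By Theorem~\ref{t:discrete}(b), $\Gamma(\zeta_t)\le Ct^{-2}h^{-2}$, and $\Gamma(\zeta_t)$ vanishes unless $t-1\le W\le2t+1$. The integral of $h^{-2}$ over this region is at most $Ct$, with $C$ depending on $T$. So $Q(\zeta_t)\to0$ as $t\to\infty$. The functions $1-\zeta_t$ show that the boundary is polar, and \cite[Theorem~3]{HKMW} gives uniqueness of the Markovian extension. Moreover, $1\in D(Q)$ and $Q(1)=0$, so $e^{-tL}1=1$.

The function $f=\zeta_T\cos\alpha$ has compact support and mean zero on the surface. Its Rayleigh quotient is
\[
\frac{\int(\partial_r\zeta_T)^2\sin r\,dr+T^{-2}\int\zeta_T^2\,dr/\sin r}{\int\zeta_T^2\,e^{2\omega}\sin r\,dr}\le\frac CT ,
\]
with $C$ independent of $T$. As $\eps\to0$, the energy and the variance of $f|_X$ converge to those of $f$. Choose $T$ large and then $\eps$ small, and multiply $w$ by $2$. The resulting graph satisfies $\CD(1,N(2))$, and $Q(f)<\lambda_0\operatorname{Var}(f)$, where $\operatorname{Var}(f)$ is the squared distance from $f$ to the constants in $L^2(X,\mu)$. Since the kernel of $L$ consists of the constants, $L$ has spectrum in $(0,\lambda_0)$.

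If the gradient estimate held for this $f$, summation would give $Q(e^{-tL}f)\le e^{-2t}Q(f)$. Then $\operatorname{Var}(f)=2\int_0^\infty Q(e^{-tL}f)\,dt\le Q(f)$, which is impossible for $\lambda_0\le1$.
\end{proof}

\section{(Counter-)examples}\label{s:examples}

We illustrate Theorem~\ref{t:boundary} with three families of graphs.

\begin{eg}[Euclidean domains]
Every bounded smooth domain $\Omega\subset\R^n$ is a limit of graphs with $\CD(0,N)$ and Cauchy boundary $\partial\Omega$. The first Dirichlet eigenvalue is positive and the first Neumann eigenvalue is zero. Thus, for large $i$, the Markovian extension is not unique, and the boundary has finite positive capacity. For $n\ge2$, dumbbell domains give graphs of uniformly bounded diameter for which the spectral gap of $L^{\max}$ is arbitrarily small.
\end{eg}

\begin{eg}[Positive curvature and exponential volume growth]\label{e:cover}
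Let $\overline M$ be the unit sphere $\mathbb S^2$ with three open discs removed, the discs having disjoint closures. Lift the functions $\omega$ and $h$ of Lemma~\ref{l:surplus} to the universal cover. The assumptions of Theorem~\ref{t:discrete} persist there, with $K=1$. The cover is quasi-isometric to the free group on two generators. By Theorem~\ref{t:discrete}(a) and (c), we obtain a graph with $\CD(1,N(2))$ which has infinite diameter and exponential volume growth in a strongly intrinsic path metric. So the Bonnet--Myers theorem of \cite{LMP} fails if its assumptions of completeness and non-degenerate measure are dropped.
\end{eg}

\begin{eg}[Arbitrary compact length spaces]\label{e:length}
Every compact length space is a Gromov--Hausdorff limit of finite metric graphs \cite[Section~7.5]{BBI}. Such a metric graph can be immersed in $\mathbb S^2$ preserving lengths. To do so, send all vertices to one point, and send the edges to smooth loops of the right length whose ends have distinct directions. A thin immersed ribbon around it, with smoothed boundary, is a compact surface of curvature $1$ whose inner metric is close to that of the metric graph. By Theorem~\ref{t:boundary}(a), every compact length space is therefore a Gromov--Hausdorff limit of spaces $(X_i,2d_i)$, where the graphs satisfy $\CD(1,N(2))$ and the metrics $d_i$ are strongly intrinsic.
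\end{eg}

\appendix
\section{A coercivity estimate}\label{s:app}

We use the notation of Section~\ref{s:kernels}.

\begin{lem}\label{l:coercive}
There is $C=C(n)$ such that, for $c=c_{\delta,\theta}$ and all bounded $\psi$,
\[
\int(c*c)\,\psi^2\le C\delta^{-C}\Big(E_c(\psi)+\Big|\int c(s)\psi(s)\,s\,ds\Big|^2\Big).
\]
\end{lem}

\begin{proof}
Let $\mathcal H=L^2(k*k\,dz)$ and $B\psi(s)=\int k(z-s)\psi(z)\,dz$. As $k\le C\,k*k$, the restriction map $\mathcal H\to L^2(k\,ds)$ is bounded. We have
\[
E_{1,1}(\psi)=\|\psi\|_{\mathcal H}^2+2\int k\psi^2-4\int k\,\psi\,B\psi+2\Big(\int k\psi\Big)^2 .
\]

The operator $B:\mathcal H\to L^2(k\,ds)$ is compact. Indeed, it is Hilbert--Schmidt on functions supported in $\{|z|\le2R-\kappa\}$, for each $\kappa>0$. On functions supported in the remaining shell, its norm is at most $C\sqrt\kappa$ by the Cauchy--Schwarz inequality. So the non-negative form $E_{1,1}$ is a compact perturbation of a coercive form. Hence it is coercive on the orthogonal complement of its null space.

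If $E_{1,1}(\psi)=0$, then $\psi(s+t)=\psi(s)+\psi(t)$ for almost all $|s|,|t|<R$. Differentiating in $s$ and $t$ in the sense of distributions shows that $\psi$ is affine on $\{|z|<2R\}$, and the equation then forces it to be linear.

After scaling, we find for every $\psi$ a vector $v$ such that $\psi'=\psi-v\cdot s$ satisfies
\[
\int(k_r*k_r)\,\psi'^2\le CE_{r,r}(\psi)\le CE_c(\psi).
\]
Since $c\le2\delta^{-n-2}k_r$, the squared norms of $\psi'$ in $L^2(c*c)$ and in $L^2(c)$ are at most $C\delta^{-C}E_c(\psi)$. Finally, $2v=\int c\psi s\,ds-\int c\psi's\,ds$, which bounds $v$ and proves the lemma.
\end{proof}

\end{document}
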